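\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lma}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\img}{\operatorname{im}}

\begin{document}

\title[A direct proof of the Ekholm--Sz\H ucs formulas]
{A direct proof of the Ekholm--Sz\H ucs formulas\\ for Smale invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ekholm and Sz\H ucs expressed the Smale invariant of an immersion
$S^{4k-1}\to\R^{4k+1}$ in three ways through the singularities of a
generic map of a bounding $4k$-manifold. We derive all three formulas from
one count of the degenerate points of a complexified bundle map. The two
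formulas in $(6k-1)$-space follow at once, and the triple point formula
follows by subtracting two intersection numbers. The proof uses no
cobordism theory and no earlier formula for cusps or multiple points.
\end{abstract}

\maketitle

\section{Introduction}

The rotation number of a generic closed plane curve can be read off from
its crossings, as Whitney \cite{W} showed. For spheres of higher dimension
its place is taken by the Smale invariant, which classifies immersions up
to regular homotopy \cite{Sm}. For immersions $S^{4k-1}\to\R^{4k+1}$ this
invariant is an integer which crossings alone cannot determine: Hughes and
Melvin \cite{HM} found embeddings on which it is non-zero, and computed it
for any embedding from a Seifert surface. Ekholm and Sz\H ucs \cite{ES}
allowed the Seifert surface to be singular and obtained formulas valid for
all immersions. This note gives a short direct proof of their theorem.

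\begin{thm}[Ekholm--Sz\H ucs]\label{main}
Consider an immersion $f\colon S^{4k-1}\to\R^{4k+1}$ with Smale invariant
$\Omega(f)$, and a compact oriented manifold $M$ with boundary $S^{4k-1}$.
Write $j$ for the inclusion of $\R^{4k+1}$ in
$\R^{6k-1}=\partial\R^{6k}_+$, and put $a_k=2$ for odd $k$ and $a_k=1$ for
even $k$. Let $g$ be a generic map of $M$ whose boundary value
$\partial g$ is an immersion into $\R^{6k-1}$ regularly homotopic to
$j\circ f$.
\begin{itemize}
\item[(a)] If the target of $g$ is $\R^{6k-1}$, then
$$
a_k(2k-1)!\,\Omega(f)=-\bar p_k[\hat M]+\sharp\Sigma^{1,1}(g)
=-\bar p_k[\hat M]+e(\xi(g)).
$$
\item[(b)] If the target of $g$ is $\R^{6k}_+$, with
$g^{-1}(\partial\R^{6k}_+)=\partial M$ and $\partial g$ generic, then
$$
a_k(2k-1)!\,\Omega(f)=-\bar p_k[\hat M]+3t(g)-3l(g)+L(\partial g).
$$
\end{itemize}
\end{thm}

Here $\bar p_k[\hat M]$ is a normal Pontryagin number of $M$ capped off
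with a disk. In (a), $\sharp\Sigma^{1,1}$ counts cusps and $e(\xi)$ is the
Euler number of the cokernel of $dg$. In (b), $t$ counts triple points,
while $l$ and $L$ are the linking numbers of the image with the singular
values of $g$ and with the double values of $\partial g$. Section
\ref{defs} defines these terms, and Section \ref{rems} discusses their signs.

The proof in \cite{ES} is indirect. Herbert's triple point formula
\cite{He} is extended to singular maps of closed manifolds by Burlet's
theorem on cobordism groups of immersions (see also \cite{ES2}). Together
with Ekholm's results on the jumps of $L$ \cite{E}, this shows that the
right side of (b) is a multiple of $\Omega$, and the factor is found from
the embeddings of \cite{HM}. Part (a) is then deduced by comparing six
cobordism groups and applying Sz\H ucs's theorem on cusps of projected
immersions \cite{Sz}. Later work has settled the signs for $k=1$
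\cite{NP,PS}. Tanabe \cite{T} has recast the cusp formula as a statement
about relative Thom polynomials, taking \cite{ES} as input. We know of no
other proof of the theorem.

None of these results is needed below. In Section \ref{cx} we show that,
for any sufficiently generic bundle map $TM\oplus\R\to\R^{6k}$ with
suitable boundary values, the Euler number of the cokernel is
$\bar p_k[\hat M]+a_k(2k-1)!\,\Omega(f)$. Part (a), proved in Section
\ref{pfa}, is the case $dg\oplus\mathrm{id}$. Part (b), proved in Section
\ref{pfb}, is the case $(dg,U)$, where $U$ is a generic vector field.
Beyond transversality and basic facts on characteristic classes, we quote
only the normal forms of stable maps and Bott's theorem on Pontryagin
classes of bundles over spheres.

Several of the ideas have earlier sources. The link between Pontryagin
numbers and cokernel bundles appears for closed $4$-manifolds as an
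exercise in Gromov's book \cite[p.~65]{G}; compare also
\cite[Theorem 3.6]{Z}. Our count is a relative characteristic number in the
sense of Kervaire \cite{K}, and passing to $\Omega$ through a clutching
function follows \cite{HM,ES}. The section of $\xi(g)$ used in Section
\ref{pfa} is taken from a remark in \cite[\S 6.3]{ES}. Shifting a multiple
point manifold off the image is the method behind Herbert's formula; it is
used for immersions in \cite[\S 8]{ES} and for holomorphic germs in
\cite{PS}. What we add in (b) is a second shifted manifold, the locus where
$U$ is tangent to $g$. Its boundary covers the singular set twice, which
explains the coefficient of $l$.

\section{Definitions and orientations}\label{defs}

Throughout, $n=2k$ and $S=\partial M=S^{4k-1}$. Boundaries are oriented
with the outward normal first. As in \cite{ES}, generic means stable. It is
understood that $g$ has no singular points on $S$ and, in (b), that it is
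transverse to $\partial\R^{6k}_+$.

\subsection{The Smale invariant}\label{smale}
For a vector bundle $E$ over a closed oriented $4k$-manifold, let
$\bar p_k[E]$ be the number given by the $k$th Pontryagin class of a stable
inverse of $E$. We put $\hat M=M\cup D^{4k}$ and
$\bar p_k[\hat M]=\bar p_k[T\hat M]$.

Identify $(TM\oplus\R)|S$ with $TS\oplus\R^2$ by means of the inward
normal. The normal plane bundle of $f$ has a framing $(f_1,f_2)$, unique up
to homotopy once its orientation is prescribed. This gives a trivialization
$$
F=(df,f_1,f_2)\colon (TM\oplus\R)|S\to\R^{4k+1}.
$$
Let $F_0$ be the trivialization given by the unit sphere of
$\R^{4k}\subset\R^{4k+1}$, framed by the outward radial field and the last
basis vector. Orient $(f_1,f_2)$ so that $FF_0^{-1}$ has positive
determinant. Then $\Omega(f)$ is the class of $FF_0^{-1}$ in
$$
\pi_{4k-1}(SO(4k+1))\cong\pi_{4k-1}(V_{4k+1,4k-1})\cong\Z .
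$$

Attaching $D^{4k}\times\R^{4k+1}$ to $TM\oplus\R$ by $F$ produces a bundle
$E_F$ over $\hat M$, and $E_{F_0}=T\hat M\oplus\R$. Thus $E_F$ is the
pull-back of $(T\hat M\oplus\R)\vee\eta$ under the pinch map
$\hat M\to\hat M\vee S^{4k}$, where $\eta$ has clutching function
$FF_0^{-1}$. Bott's theorem, in the form of \cite[Lemma 2]{MK}, says that
the stable bundle over $S^{4k}$ with clutching class
$\omega\in\pi_{4k-1}(SO)\cong\Z$ has Pontryagin number
$\pm a_k(2k-1)!\,\omega$. Hence
\begin{equation}\label{bott}
\bar p_k[E_F]=\bar p_k[\hat M]+a_k(2k-1)!\,\Omega(f),
\end{equation}
where the generator of $\Z$ is chosen once and for all to give the plus
sign.

\subsection{Cokernel bundles and cusps}\label{coker}
Let $E$ be a bundle of rank $m$ over $M$ and let
$\phi\colon E\to\R^{m+n-1}$ be a bundle map. Near a point where its kernel
has dimension at most one, we can write, in suitable trivializations,
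$$
\phi=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad
\sigma_\phi=D-CA^{-1}B\in\R^n,
$$
with $A$ an invertible square matrix of size $m-1$. Then $\phi$ fails to be
injective exactly where $\sigma_\phi=0$.

We call $\phi$ \emph{regular} if it is injective over $\partial M$, its
kernels have dimension at most one, and the local maps $\sigma_\phi$ are
transverse to $0$. Its singular set $\Sigma_\phi$ is then a closed
$n$-manifold, carrying the kernel line bundle $K$ and the cokernel bundle
$\xi$ of rank $n$. Our trivializations identify $K$ with $\R$ and $\xi$
with $\R^n$. At a point $p\in\Sigma_\phi$, the derivative $d\sigma_\phi$
represents the intrinsic derivative $T_pM\to\Hom(K_p,\xi_p)$.

\begin{dfn}\label{euler}
The \emph{index} of a transverse zero of a section $s$ of $\xi$ is the sign
of the Jacobian of $(\sigma_\phi,s)\colon M\to\R^n\times\R^n$, where $s$ is
extended arbitrarily off $\Sigma_\phi$. The sum of the indices of a
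transverse section is denoted by $e(\phi)$.
\end{dfn}

A change of trivializations multiplies $d\sigma_\phi$ and $ds$ by the same
matrix, and $d\sigma_\phi$ also by a scalar. Since $n$ is even, the index
is unaffected. So the rule orients the total space of $\xi$, and $e(\phi)$
is the Euler number of $\xi$, with twisted coefficients if $\Sigma_\phi$ is
non-orientable.

The same rule applied to sections of $\Hom(K,\xi)$ also gives $e(\phi)$.
Indeed, $\Hom(K,\xi)$ and $\xi$ become isomorphic, compatibly with indices,
on the double cover of $\Sigma_\phi$ formed by the unit vectors of $K$, and
passing to this cover doubles both Euler numbers.

For a generic $g\colon M\to\R^{6k-1}$ the bundle map $dg$ is regular, and
$e(\xi(g))$ means $e(dg)$. The \emph{cusps} of $g$ are the points where $K$
is tangent to $\Sigma_{dg}$. At a cusp $g$ has the normal form \cite{Mo}
\begin{equation}\label{cusp}
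(y_0,y,x,z)\mapsto(y_0,\,y,\,z,\,x^3+xy_0,\,xy+x^2z),
\qquad x,y_0\in\R,\quad y,z\in\R^{n-1}.
\end{equation}
The cusp is positive if the coordinates $(y_0,y,x,z)$ are positively
oriented, and $\sharp\Sigma^{1,1}(g)$ is the sum of the signs. That the
sign does not depend on the coordinates will be seen in Section \ref{pfa}.

\subsection{Triple points and linking numbers}\label{linking}
Let $g\colon M\to\R^{6k}_+$ be as in (b). Its singular set $\tilde\Sigma$
is a closed $(n-1)$-manifold, embedded by $g$ onto
$\Sigma=g(\tilde\Sigma)$, and $g^{-1}(\Sigma)=\tilde\Sigma$. At a singular
point $g$ has the normal form \cite{Mo}
\begin{equation}\label{umb}
(s,x,y)\mapsto(s,y,a,b)=(s,\,y,\,x^2,\,xy),
\qquad s\in\R^{n-1},\quad x\in\R,\quad y\in\R^n.
\end{equation}
On $M\setminus\tilde\Sigma$ it is a self-transverse immersion with at most
triple points. Its normal bundle $\nu$ has rank $n$ and is oriented by
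$TM\oplus\nu=\R^{6k}$. As $n$ is even, the order of summands never matters
in what follows. A triple point $g(p)=g(q)=g(r)$ has the sign of the
isomorphism $\R^{6k}\to\nu_p\oplus\nu_q\oplus\nu_r$, and $t(g)$ is the sum
of these signs.

Let $\tilde\Delta$ be the manifold of ordered pairs $(p,q)$ with $p\ne q$
and $g(p)=g(q)$. The unordered pairs, together with $\Sigma$, form a
compact $n$-manifold $\Delta$ immersed in $\R^{6k}_+$. In \eqref{umb} it is
the set $\{y=b=0,\ a\ge0\}$. We co-orient $\Delta$ by $\nu_p\oplus\nu_q$.
Its boundary consists of $\Sigma$ and the manifold $D(\partial g)$ of
double values of $\partial g$. We orient these by regarding $\Delta$ as a
cobordism from the second to the first:
\begin{equation}\label{bdry}
\partial\Delta=\Sigma-D(\partial g).
\end{equation}
The map $(p,q)\mapsto p$ immerses $\tilde\Delta$ in $M$. With the
orientation lifted from $\Delta$, it is co-oriented there by $\nu_q$. The
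closure of its image is a chain whose boundary modulo $S$ is
$2\tilde\Sigma$.

For an $(n-1)$-cycle $\Gamma$ in $\R^{6k}_+\setminus g(M)$, let
$\lk(\Gamma)$ be the intersection number with $g(M)$ of any chain in
$\R^{6k}_+$ bounded by $\Gamma$. If $\Gamma$ lies in $\R^{6k-1}$, this is
its linking number with $\partial g(S)$.

\begin{dfn}
The integer $l(g)$ is $\lk$ of $\Sigma$, shifted slightly along the outward
normal of $\Delta$. The integer $L(\partial g)$ is $\lk$ of
$D(\partial g)$, shifted slightly along $v(p)+v(q)$. Here $v$ is a unit
normal field of $\partial g$ in $\R^{6k-1}$, defined on all of $S$.
\end{dfn}

Such a field exists because $j\circ f$, and hence $\partial g$, has trivial
normal bundle. The definition of $L$ in \cite{ES} admits fields defined
only along the double points, at the cost of a homological correction term.
That term vanishes for our $v$, since $H_{n-1}(S)=0$.

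\section{Remarks on the statement}\label{rems}

\begin{rmk}
In \cite{ES} the total space of $\xi(g)$ is oriented, and cusps are given
signs, by other local rules. Each of these can differ from ours only by one
overall sign. Indeed, the normal form at a singular point which is not a
cusp is \eqref{umb} with $s\in\R^n$ and $y\in\R^{n-1}$; it has symmetries
reversing the orientation of the source alone, or of the target alone. The
form \eqref{cusp} has a symmetry reversing that of the target alone. Our
overall signs are those of \cite{ES}, for which
$\sharp\Sigma^{1,1}=e(\xi)=\bar p_k$ on closed manifolds. Our generator in
\eqref{bott} is also theirs: if $M$ is a Seifert surface, then $E_F$ is
trivial and \eqref{bott} is the Hughes--Melvin formula.
\end{rmk}

\begin{rmk}
The sign of $L$ depends on conventions which \cite{ES} leaves implicit.
Co-orienting $D(\partial g)$ in $\R^{6k-1}$ by its two normal spaces gives
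the orientation opposite to \eqref{bdry}, and with that choice the last
term of (b) must be read as $-L$. For $k=1$, Pint\'er and S\'andor
\cite{PS} have already observed that the formula requires this change of
sign; our $L$ is their $L_1=-L_2$.
\end{rmk}

\begin{rmk}
The arguments below also apply to closed $M$. They then give
$\bar p_k[M]=\sharp\Sigma^{1,1}(g)=e(\xi(g))$ and
$\bar p_k[M]=3t(g)-3l(g)$, the identities on which the proof in \cite{ES}
is built.
\end{rmk}

\section{Complexified bundle maps and the Smale invariant}\label{cx}

\subsection{Counting degenerate points}
Let $E$ be a real bundle of rank $m$ over a compact oriented $2n$-manifold
$X$, and let $\Phi\colon E_\C\to\C^{m+n-1}$ be a complex bundle map which
is injective over $\partial X$. Let $\gamma$ be the tautological line
bundle over the projectivization $P(E_\C)$. Restricting $\Phi$ to lines
gives a section of $\Hom(\gamma,\C^{m+n-1})$ without zeros on the boundary.
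The real rank of this bundle equals the dimension of $P(E_\C)$. Define
$\chi(\Phi)$ as $(-1)^k$ times the algebraic number of zeros. It has three
standard properties.

\begin{itemize}
\item[(A)] \emph{$\chi(\Phi)$ depends only on the homotopy class of the
monomorphism $\Phi|\partial X$.} This holds for any relative Euler number.

\item[(B)] \emph{If $X$ is closed, then $\chi(\Phi)=\bar p_k[E]$.} The
Euler class in question is $u^{m+n-1}$, where $u=c_1(\gamma^*)$. By the
relation $\sum_i c_i(E_\C)u^{m-i}=0$, its integral over the fibers is
$c_n(-E_\C)=(-1)^kp_k(-E)$.

\item[(C)] \emph{An isolated degenerate point of $\Phi$ with
one-dimensional kernel contributes the local degree of
$(\operatorname{Re}\sigma_\Phi,\operatorname{Im}\sigma_\Phi)\colon
X\to\R^n\times\R^n$.} Here $\sigma_\Phi=D-CA^{-1}B$ as before. In the
affine chart $[w:1]$ the section is $(Aw+B,\,Cw+D)$, and eliminating $w$
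leaves $\sigma_\Phi$. The orientations of $\C^n$ and $\R^n\times\R^n$
differ by $(-1)^{n(n-1)/2}=(-1)^k$.
\end{itemize}

\begin{lma}\label{complexify}
If $\phi\colon E\to\R^{m+n-1}$ is regular, then $e(\phi)=\chi(\phi_\C)$.
\end{lma}

\begin{proof}
Choose a real bundle map $\psi\colon E\to\R^{m+n-1}$ such that the section
of $\Hom(K,\xi)$ which it induces over $\Sigma_\phi$ is transverse to zero.
For small $\eps>0$ the map $\phi+i\eps\psi$ can degenerate only near
$\Sigma_\phi$, and by (A) it may be used to compute $\chi(\phi_\C)$. In
local trivializations there is a convergent expansion with real
coefficients
$$
\sigma_{\phi+\lambda\psi}=\sigma_\phi+\lambda\alpha+O(\lambda^2),\qquad
\alpha=\begin{pmatrix}-CA^{-1}&1\end{pmatrix}\psi
\begin{pmatrix}-A^{-1}B\\1\end{pmatrix}.
$$
Along $\Sigma_\phi$ the coefficient $\alpha$ is the induced section. Put
$\lambda=i\eps$. As $\eps\to0$,
$$
\left(\operatorname{Re}\sigma_{\phi+i\eps\psi},\
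\eps^{-1}\operatorname{Im}\sigma_{\phi+i\eps\psi}\right)
\longrightarrow(\sigma_\phi,\alpha)\quad\text{in }C^1.
$$
By (C), the degenerate points of $\phi+i\eps\psi$ therefore correspond,
with signs, to the zeros of the induced section. The indices of these add
up to $e(\phi)$.
\end{proof}

\subsection{Boundary values}
Call a vector of $\R^{6k}$ \emph{horizontal} if it lies in $\R^{6k-1}$.

\begin{prp}\label{key}
Let $\phi\colon TM\oplus\R\to\R^{6k}$ be regular. Suppose that over $S$ it
has the form $(df',w_1,w_2)$, where $f'\colon S\to\R^{6k-1}$ is an
immersion regularly homotopic to $j\circ f$, one of the fields $w_1,w_2$ is
everywhere horizontal, and the other is nowhere horizontal. Then
$$
e(\phi)=\bar p_k[\hat M]+a_k(2k-1)!\,\Omega(f).
$$
\end{prp}

\begin{proof}
We deform $\phi_\C|S$ through complex monomorphisms to $F=(df,f_1,f_2)$.
Since $GL_2(\C)$ is connected, we are free to interchange $w_1$ and $w_2$
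and to multiply them by non-zero constants. So we may assume that $w_1$ is
horizontal and, after a linear homotopy, that $w_2$ is the last basis
vector of $\R^{6k}$. Carrying $w_1$ along the regular homotopy as a nowhere
tangent horizontal field, we reach $f'=j\circ f$.

Now $w_1$ and $f_1$ are real fields nowhere tangent to $j\circ f$. Hence
$w_1\cos\theta+if_1\sin\theta$ never lies in the complexified tangent
space. We may thus replace $w_1$ by $if_1$, and then by $f_1$. Finally we
rotate $w_2$ to $f_2$.

Let $\Phi$ be an extension over $M$ of the boundary value $F$. It extends
further to a map of $(E_F)_\C$ over $\hat M$, given over the disk by the
constant inclusion $\C^{4k+1}\subset\C^{6k}$. No degenerate points are
added. By Lemma \ref{complexify}, (A) and (B),
$$
e(\phi)=\chi(\phi_\C)=\chi(\Phi)=\bar p_k[E_F],
$$
and \eqref{bott} completes the proof.
\end{proof}

\section{Maps into $(6k-1)$-space and the proof of
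Theorem \ref{main} {\rm(a)}}\label{pfa}

The map $dg\oplus\mathrm{id}\colon TM\oplus\R\to\R^{6k-1}\oplus\R$ has the
same kernel, cokernel and local maps $\sigma$ as $dg$, and it satisfies the
hypotheses of Proposition \ref{key}. This gives the formula with
$e(\xi(g))$.

Restricting the intrinsic derivative of $dg$ to $K$ gives a section $h$ of
$\Hom(K\otimes K,\xi)$. A metric on $K$ identifies this bundle with $\xi$.
The section vanishes exactly where $K$ is tangent to the singular set, that
is, at the cusps. In the coordinates \eqref{cusp},
$$
\sigma_{dg}=(3x^2+y_0,\ y+2xz),\qquad h=\partial_x\sigma_{dg}=(6x,\ 2z).
$$
At the origin the Jacobian of $(\sigma_{dg},h)$ with respect to
$(y_0,y,x,z)$ is positive. So the index of $h$ at each cusp is the sign of
that cusp, and $e(\xi(g))=\sharp\Sigma^{1,1}(g)$.\qed

\section{Maps into $6k$-space and the proof of
Theorem \ref{main} {\rm(b)}}\label{pfb}

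We use the notation of Section \ref{linking}. For a vector field $W$ on
$\R^{6k}_+$, let $\bar W$ be the section of $\nu$ which it induces. In the
coordinates \eqref{umb} its components are written $W_s,W_y,W_a,W_b$.

\subsection{Two vector fields}

\begin{lma}\label{fields}
There are vector fields $U$ and $V$ on $\R^{6k}_+$ with the following
properties.
\begin{itemize}
\item[(i)] $U$ is horizontal along $\partial\R^{6k}_+$, and
$\langle U(g(p)),v(p)\rangle>0$ for all $p\in S$.
\item[(ii)] Along $\Sigma$, the field $V$ is the outward normal of $\Delta$
and $U\notin\img dg+T\Delta$. In the coordinates \eqref{umb} this gives
$V_a<0$, $V_b=0$ and $U_b\neq0$ on $\Sigma$.
\item[(iii)] $\bar U$ is transverse to zero, its zero set
$Z\subset M\setminus\tilde\Sigma$ is transverse to $\tilde\Delta$, and
$\bar V|Z$ is transverse to zero.
\end{itemize}
\end{lma}

\begin{proof}
The inequalities in (i) are open and convex. At a simple value of
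$\partial g$ they are satisfied by $v(p)$. At a double value they are
satisfied by $v(p)+v(q)$, since the normal spaces of transverse sheets meet
only in $0$. A partition of unity gives a field satisfying (i).

Add to it a constant vector multiplied by the last coordinate function. By
Sard's theorem, for almost every such vector the induced sections of $\nu$
over $M\setminus\tilde\Sigma$ and over $\tilde\Delta$, and of
$\R^{6k}/(\img dg+T\Delta)$ over $\Sigma$, are transverse to zero. The last
bundle has rank $n>\dim\Sigma$, so its section has no zeros. This gives $U$.

To get $V$, extend the outward normal arbitrarily and add a generic
constant vector multiplied by a function which vanishes exactly on $\Sigma$.
\end{proof}

We co-orient $Z$ by $d\bar U$ and $\nu$. At a point of $Z$ in the chart
\eqref{umb} we have $U=dg(\dot s,\dot x,\dot y)$ for some tangent vector.
Thus $U_y=\dot y$, $U_a=2x\dot x$ and $U_b=\dot xy+x\dot y$, whence
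\begin{equation}\label{Zeq}
U_b=U_a\,\frac{y}{2x}+xU_y\qquad\text{on }Z\cap\{x\neq0\}.
\end{equation}
Since $y=0$ and $x\ne0$ on $\tilde\Delta$, while $U_b\neq0$ on $\Sigma$,
the manifolds $Z$ and $\tilde\Delta$ do not meet near $\tilde\Sigma$. By
(i), $Z$ also stays away from $S$. So the intersection number
$Z\cdot\tilde\Delta=\tilde\Delta\cdot Z$ in $M$ is defined.

Consider the bundle map
$$
\phi=(dg,U)\colon TM\oplus\R\to\R^{6k}.
$$
Off $\tilde\Sigma$ we may take $\sigma_\phi=\bar U$. On $\tilde\Sigma$ the
kernel of $\phi$ is the line $\ker dg$, by (ii). There the derivative of
$dg(\partial_x)=(0,0,2x,y)$ maps onto the cokernel of $dg$, hence onto that
of $\phi$. Therefore $\phi$ is regular, and $\Sigma_\phi=Z\cup\tilde\Sigma$
is a closed $n$-manifold containing $\tilde\Sigma$ as a hypersurface.
Cutting it open along $\tilde\Sigma$ gives a compact oriented manifold
$Z^+$ with interior $Z$.

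The field $V$ induces a section of the cokernel bundle of $\phi$. By (ii)
it has no zeros on $\tilde\Sigma$, and on $Z$ it is $\bar V$. Definition
\ref{euler} now says that
\begin{equation}\label{zeros}
e(\phi)=\text{the algebraic number of zeros of }\bar V\text{ on }Z.
\end{equation}

\subsection{Shifting off the image}
To \emph{shift along $W$} means to apply $q\mapsto q+\eps W(q)$ for small
$\eps>0$. We first check that nothing happens near the singular values.

\begin{lma}\label{near}
There is a neighborhood $N$ of $\Sigma$ such that, for all sufficiently
small $\eps>0$, the following sets miss $g(M)$:
\begin{itemize}
\item[(1)] $\Delta\cap N$ shifted along $U$;
\item[(2)] $\Sigma$ shifted along $(1-\theta)V+\theta U$, for
$0\le\theta\le1$;
\item[(3)] $g(Z^+)\cap N$ shifted along $V$.
\end{itemize}
\end{lma}

\begin{proof}
Otherwise there are sequences $\eps\to0$ and $p,p'\in M$ such that $g(p)$
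lies in the set being shifted, $g(p')$ is its shift, and $p$ converges to a
point of $\tilde\Sigma$. Then $p'$ converges to the same point. Passing to
a subsequence, we may assume that the shifting vectors have a limit $W$.

Write $p=(s,x,y)$ and $p'=(s',x',y')$ as in \eqref{umb}. In these
coordinates $(g(p')-g(p))/\eps\to W$. In particular $(y'-y)/\eps$ is
bounded. Since $x'y'-xy=(x'-x)y+x'(y'-y)$ and $x'\to0$, we obtain
$$
\frac{(x'-x)(x'+x)}{\eps}\to W_a,\qquad \frac{(x'-x)\,y}{\eps}\to W_b.
$$

In case (1) we have $y=0$, so $W_b=0$. This contradicts $U_b\ne0$.

In case (2) we have $x=y=0$, so $W_b=0$ and $W_a\ge0$. The first condition
forces $W=V$, and the second then contradicts $V_a<0$.

In case (3) we have $W_a<0$ and $W_b=0$. Hence eventually $|x'|<|x|$, and
dividing the two limits gives $y/(x'+x)\to0$. It follows that $x\neq0$ and
$y/x\to0$. Now \eqref{Zeq} gives $U_b\to0$, again a contradiction.
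\end{proof}

Away from $\Sigma$, intersections are counted as usual. Let $\iota$ map a
compact oriented $n$-manifold $Y$ to $\R^{6k}_+$, and let $\iota_\eps$ be
its shift along $W$. As $\eps\to0$, the solutions $(r,q)\in Y\times M$ of
$\iota_\eps(r)=g(q)$ accumulate on those of $\iota(r)=g(q)$. We shall meet
two kinds of the latter.

\begin{itemize}
\item[(T)] A transverse solution persists and keeps its sign.
\item[(S)] Suppose that $\iota$ maps a piece of $Y$ into an embedded sheet
of $g$. Write the sheet as $\rho^{-1}(0)$, with $\rho$ a submersion to
$\R^n$. Then $\eps^{-1}\rho\circ\iota_\eps\to d\rho(W)=\bar W$ in $C^1$.
So if $\bar W$ is transverse to zero on this piece, its zeros correspond,
with signs, to the intersections of $\iota_\eps$ with the sheet.
\end{itemize}

If $\iota$ is the restriction of $g$ to a submanifold $Y\subset M$
transverse to $\tilde\Delta$, then the solutions $(r,r)$ are of kind (S).
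The others are of kind (T) and are counted by $Y\cdot\tilde\Delta$, since
$\tilde\Delta$ is co-oriented by the normal space of the second sheet.

\begin{lma}\label{two}
As a cycle in $\tilde\Sigma$, the boundary of $Z^+$ is $-2\tilde\Sigma$.
\end{lma}

\begin{proof}
Take a small $(n+1)$-disk in $M$ meeting $\tilde\Sigma$ transversely in one
point, with boundary sphere $Y$ transverse to $Z$ and $\tilde\Delta$. By
(S) and (T), the shift of $g(Y)$ along $U$ has intersection number
$Y\cdot Z+Y\cdot\tilde\Delta$ with $g(M)$. This number is zero, because the
shifted sphere bounds in the open half-space. Hence the disk has
intersection number zero with $\partial Z^++2\tilde\Sigma$, which is the
boundary of $Z^++\tilde\Delta$ modulo $S$. So every component of
$\tilde\Sigma$ has multiplicity zero in $\partial Z^++2\tilde\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{main} {\rm(b)}}
We shift two chains and intersect each with $g(M)$. By Lemma \ref{near},
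neither has intersection points near $\Sigma$.

First shift $g(Z^+)$ along $V$. By Lemma \ref{two}, $\lk$ of the shifted
boundary is $-2l(g)$. The intersections of kind (S) contribute $e(\phi)$,
by \eqref{zeros}, and those of kind (T) contribute $Z\cdot\tilde\Delta$.
Thus
\begin{equation}\label{first}
-2l(g)=e(\phi)+Z\cdot\tilde\Delta.
\end{equation}

Next shift $\Delta$ along $U$. On the shifted $\Sigma$ the value of $\lk$
is $l(g)$, by Lemma \ref{near}\,(2). On the shifted $D(\partial g)$ it is
$L(\partial g)$. Indeed, both $U$ and $v(p)+v(q)$ have positive inner
product with $v(p)$ and with $v(q)$, so the linear homotopy between them is
never tangent to either sheet.

Near a pair $\{p,q\}$, the manifold $\Delta$ lies in the sheets through $p$
and $q$. These solutions of kind (S) form a copy of $\tilde\Delta$. They
contribute the zeros of $\bar U$ on $\tilde\Delta$, that is,
$\tilde\Delta\cdot Z$. The remaining solutions occur at the triple points.
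At each of these, three branches of $\Delta$ cross the respective third
sheet transversely, all with the sign of the triple point. By \eqref{bdry},
\begin{equation}\label{second}
l(g)-L(\partial g)=3t(g)+Z\cdot\tilde\Delta.
\end{equation}

Subtracting \eqref{second} from \eqref{first} gives
$$
e(\phi)=3t(g)-3l(g)+L(\partial g).
$$
Over $S$ we have $\phi=(d(\partial g),w_1,U)$, where $w_1$ is the image of
the inward normal. The field $w_1$ is nowhere horizontal and $U$ is
horizontal. So Proposition \ref{key} applies, and
$e(\phi)=\bar p_k[\hat M]+a_k(2k-1)!\,\Omega(f)$.\qed

\begin{thebibliography}{99}

\bibitem{E} T. Ekholm, \emph{Invariants of generic immersions}, Pacific J.
Math. \textbf{199} (2001), 321--346.

\bibitem{ES} T. Ekholm and A. Sz\H ucs, \emph{Geometric formulas for Smale
invariants of codimension two immersions}, Topology \textbf{42} (2003),
171--196. Section numbers refer to arXiv:math/0002076.

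\bibitem{ES2} T. Ekholm and A. Sz\H ucs, \emph{On the triple points of
singular maps}, Comment. Math. Helv. \textbf{77} (2002), 408--414.

\bibitem{G} M. Gromov, \emph{Partial Differential Relations}, Springer,
1986.

\bibitem{He} R. J. Herbert, \emph{Multiple points of immersed manifolds},
Mem. Amer. Math. Soc. \textbf{34} (1981), no. 250.

\bibitem{HM} J. F. Hughes and P. M. Melvin, \emph{The Smale invariant of a
knot}, Comment. Math. Helv. \textbf{60} (1985), 615--627.

\bibitem{K} M. Kervaire, \emph{Relative characteristic classes}, Amer. J.
Math. \textbf{79} (1957), 517--558.

\bibitem{MK} J. Milnor and M. Kervaire, \emph{Bernoulli numbers, homotopy
groups, and a theorem of Rohlin}, Proc. Internat. Congress Math. 1958,
Cambridge Univ. Press, 1960, 454--458.

\bibitem{Mo} B. Morin, \emph{Formes canoniques des singularit\'es d'une
application diff\'erentiable}, C. R. Acad. Sci. Paris \textbf{260} (1965),
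5662--5665 and 6503--6506.

\bibitem{NP} A. N\'emethi and G. Pint\'er, \emph{Immersions associated with
holomorphic germs}, Comment. Math. Helv. \textbf{90} (2015), 513--541.

\bibitem{PS} G. Pint\'er and A. S\'andor, \emph{Cross-caps, triple points
and a linking invariant for finitely determined germs}, Rev. Mat. Complut.
\textbf{37} (2024), 299--319.

\bibitem{Sm} S. Smale, \emph{The classification of immersions of spheres in
Euclidean spaces}, Ann. of Math. \textbf{69} (1959), 327--344.

\bibitem{Sz} A. Sz\H ucs, \emph{On the singularities of hyperplane
projections of immersions}, Bull. London Math. Soc. \textbf{32} (2000),
364--374.

\bibitem{T} M. Tanabe, \emph{Thom polynomials relative to prescribed maps
around the boundary}, arXiv:2603.15010.

\bibitem{W} H. Whitney, \emph{On regular closed curves in the plane},
Compositio Math. \textbf{4} (1937), 276--284.

\bibitem{Z} J. Zhou, \emph{A note on characteristic classes},
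arXiv:math/0608072.

\end{thebibliography}

\end{document}
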